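# Robust optimal stopping with jumps: non-Lipschitz drivers, singular priors and measurable payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quenez and Sulem identified the value of optimal stopping under a Lipschitz BSDE with jumps with the solution of a reflected BSDE. They also showed that the robust stopping game has a value when the drivers have a Lipschitz lower envelope. We extend the characterization to decreasing limits of Lipschitz drivers, which may be discontinuous, superquadratic or equal to $-\infty$. We prove that the game has a value without an envelope. We also prove that it has a value for mutually singular priors and right-continuous payoffs that are only Borel in the path. Finally, for penalized drift uncertainty, we show that the value exists for all bounded optional payoffs if and only if the envelope grows at most quadratically.

## 1. Known results and new results

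Let $\xi$ be a payoff process on $[0,T]$ and let $\mathcal E^m$ be the nonlinear expectation of a model $m$. The robust stopping game *has a value* if

$$\sup_\tau\inf_m\mathcal E^m(\xi_\tau)=\inf_m\sup_\tau\mathcal E^m(\xi_\tau).\tag{1}$$

Quenez and Sulem [1] proved that $\sup_\tau\mathcal E(\xi_\tau)$ solves a reflected BSDE when $\xi$ is càdlàg and the driver is Lipschitz. They proved (1) for equi-Lipschitz drivers on one probability space whose Lipschitz lower envelope is attained, exactly or approximately, along the solution. The best later results known to me are the following.

* **One driver.** For Lipschitz drivers the characterization holds for right upper semicontinuous (r.u.s.c.) payoffs [2], for optional payoffs in a general filtration [3], and on Meyer $\sigma$-fields [4]. Non-Lipschitz cases include quadratic drivers in a Brownian filtration [5, 6] and constrained jumps [7].
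* **Equivalent priors.** For linear expectations, (1) holds for pasting-stable families and càdlàg payoffs that are left upper semicontinuous in expectation [8, 9]. Stable families of translation-invariant nonlinear expectations are treated in [10]. The paper [11] cites a companion work on the buyer's problem for irregular claims. I have not seen it, and it may overlap with the linear case of Theorem 1.
* **Singular priors.** Nutz and Zhang [12] and Bayraktar and Yao [13] proved (1) for linear expectations on continuous paths. They impose uniform continuity in the path on the payoff, and continuity conditions on the priors. Perninge [14] treats degenerate controlled SDEs, again with a modulus of continuity for the payoff. Rodrigues [15] removes continuity in the path from the cooperative problem $\sup_P\sup_\tau$, and notes that the game requires a different approach.

This paper proves four theorems, of which Theorems 2 and 3 are the main ones.

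1. **Theorem 1** gives (1) for r.u.s.c. payoffs and any stable family of drivers with jumps. The only uniform assumption is a one-sided bound in $y$, which cannot be dropped.
2. **Theorem 2** extends the reflected BSDE characterization of [1] to drivers with no continuity, concavity or lower growth bound.
3. **Theorem 3** gives (1), with explicit $\varepsilon$-optimal rules, for non-dominated priors with jumps and a nonlinear driver. It assumes no continuity in the path, compactness or uniform moment bound. This is new already for the $G$-expectation.
4. **Theorem 4** shows that quadratic growth is the exact threshold for (1) with arbitrary optional payoffs.

Taking the infimum of model-wise stopping times and pasting there is an idea from [8, 9]. The selection framework comes from [16]. Our main step squeezes an $\varepsilon$-optimal time of a pasted model between the candidate rule and the pasting time. Every limit is then taken in one fixed model, so no uniformity over models is needed.

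## 2. One model

Let $(\mathcal G_t)$ satisfy the usual conditions. It carries a Brownian motion $W$ and a Poisson random measure $N$ with compensator $dt\,\nu(de)$. Stopping times take values in $[0,T]$. Write $\mathcal S^2$ for the optional processes with $E\sup_t|X_t|^2<\infty$. Every square-integrable martingale decomposes uniquely as

$$dM=Z\,dW+\int k\,d\tilde N+dh,$$

with $h$ orthogonal to all integrals against $W$ and $\tilde N$. Below, $(Z,k)$ always denotes the integrands of $M$.

A driver $f(t,\omega,y,z,k)$ is *admissible* if it satisfies the assumptions of [1]. That is, it is predictable, it is Lipschitz in $(y,z,k)\in\mathbb R^2\times L^2_\nu$, $E\int_0^Tf(t,0,0,0)^2dt<\infty$, and

$$f(t,y,z,k)-f(t,y,z,k')\ge\langle\gamma_t^{y,z,k,k'},k-k'\rangle_\nu$$

for a bounded, jointly measurable, predictable $\gamma\ge-1$ with $|\gamma|\le\psi\in L^2_\nu$.

For $S\le\tau$ and $\zeta\in L^2(\mathcal G_T)$, set $\mathcal E_{S,\tau}(\zeta)=X_S$, where

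$$-dX_t=1_{\{t\le\tau\}}f(t,X_t,Z_t,k_t)\,dt-dM_t,\qquad X_T=\zeta .$$

We use the following results from [3].

**(E1)** The comparison theorem holds, also for sub- and supersolutions. On $B\in\mathcal G_S$, the variable $\mathcal E_{S,\tau}(\zeta)$ depends on the driver only through its values on $B\times(S,\tau]$. If $\tau_n\to\tau$ a.s. and $\zeta_n\to\zeta$ in $L^2$, the standard a priori estimate gives $\mathcal E_{S,\tau_n}(\zeta_n)\to\mathcal E_{S,\tau}(\zeta)$ in $L^2$.

**(E2)** A process $Y\in\mathcal S^2$ satisfies $Y_\rho\ge\mathcal E_{\rho,\rho'}(Y_{\rho'})$ for all stopping times $\rho\le\rho'$ if and only if

$$-dY_t=f(t,Y_t,Z_t,k_t)\,dt+dA_t+dC_{t-}-dM_t .$$

Here $A,C\in\mathcal S^2$ are nondecreasing and càdlàg, $A$ is predictable, and $C$ is purely discontinuous.

**(E3)** For $\xi\in\mathcal S^2$, the reflected BSDE has a unique solution $Y$. It has the form in (E2), and

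$$Y_S=\operatorname*{ess\,sup}_{\tau\ge S}\mathcal E_{S,\tau}(\xi_\tau),\qquad Y_t=\xi_t\vee Y_{t+}\quad(t<T).$$

The measure $dA$ is carried by $\{Y_{t-}=\limsup_{s\uparrow t,\,s<t}\xi_s\}$, and $dC$ is carried by $\{Y_t=\xi_t\}$.

Put $\bar\xi_t=\inf_{h>0}\sup_{t\le s\le(t+h)\wedge T}\xi_s$, so that $\xi$ is r.u.s.c. exactly when $\bar\xi=\xi$. By the debut theorem, $\bar\xi_\tau$ is $\mathcal G_\tau$-measurable. By (E3), $Y$ is r.u.s.c., and it is right-continuous if $\xi$ is. In particular $Y\ge\bar\xi$, so

$$\mathcal E_{S,\tau}(\bar\xi_\tau)\le Y_S.\tag{2}$$

We call $\xi$ *left-regular* if $\limsup_n\xi_{\tau_n}\le\xi_\tau$ a.s. whenever stopping times $\tau_n$ increase to $\tau$.

**Lemma 1.** Let $\varepsilon>0$ and $\theta=\inf\{t\ge S:Y_t<\xi_t+\varepsilon\}$. Then $Y_\theta\le\bar\xi_\theta+\varepsilon$, and $Y_\rho=\mathcal E_{\rho,\rho'}(Y_{\rho'})$ whenever $S\le\rho\le\rho'\le\theta$.

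*Proof.* We have $Y\ge\xi+\varepsilon$ on $[S,\theta)$. By (E3), $dA$ does not charge $(S,\theta]$ and $dC$ does not charge $[S,\theta)$. This gives the second claim.

The first claim is clear if the infimum is attained. Otherwise $Y_\theta>\xi_\theta$, so $Y_\theta=Y_{\theta+}$. Then pass to the limit along times $t_j\downarrow\theta$ with $Y_{t_j}<\xi_{t_j}+\varepsilon$. ∎

**Lemma 2.** (a) Suppose $\tau_n\to\tau$ and $\limsup\zeta_n\le\zeta$ a.s., with $\zeta$ and $\sup_n|\zeta_n|$ in $L^2$. Then $\big(\mathcal E_{S,\tau_n}(\zeta_n)-\mathcal E_{S,\tau}(\zeta)\big)^+\to0$ in $L^2$.

(b) Suppose that, for some $\mu\ge0$,

$$y\mapsto f(t,y,z,k)-\mu y\quad\text{is nonincreasing.}\tag{M}$$

Then $\mathcal E_{S,\tau}(\zeta+\varepsilon)\le\mathcal E_{S,\tau}(\zeta)+e^{\mu T}\varepsilon$.

*Proof.* For (a), note that $\zeta_n\le\zeta_n\vee\zeta\to\zeta$ in $L^2$, and apply (E1). For (b), if $X$ is the solution with terminal value $\zeta$, then $X_t+\varepsilon e^{\mu(T-t)}$ is a supersolution with terminal value $\zeta+\varepsilon$. ∎

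## 3. Stable families of drivers

A family $(f^\alpha)$ of admissible drivers is *stable* if, for all $\alpha,\alpha'$ and every stopping time $\sigma$, some $\beta$ satisfies

$$f^\beta\le f^\alpha\ \text{ on }[0,\sigma],\qquad f^\beta\le f^{\alpha'}\ \text{ on }(\sigma,T].$$

Families closed under pasting are stable. So are downward directed families, such as those of [1] with their envelope adjoined. The Lipschitz constants need not be bounded.

Let $Y^\alpha$ be the reflected solutions, and define

$$V_S=\operatorname*{ess\,inf}_\alpha Y^\alpha_S,\qquad\theta^\alpha=\inf\{t\ge S:Y^\alpha_t<\xi_t+\varepsilon\},\qquad\tau^\varepsilon_S=\operatorname*{ess\,inf}_\alpha\theta^\alpha .$$

**Theorem 1.** Let the family be stable and let $\xi\in\mathcal S^2$.

(a) For every $\alpha$, $\;V_S\le\mathcal E^\alpha_{S,\tau^\varepsilon_S}(\bar\xi_{\tau^\varepsilon_S}+\varepsilon)$.

(b) If all drivers satisfy (M) with the same $\mu$, then

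$$V_S=\operatorname*{ess\,sup}_{\tau\ge S}\operatorname*{ess\,inf}_\alpha\mathcal E^\alpha_{S,\tau}(\bar\xi_\tau).$$

In particular, for r.u.s.c. $\xi$ the game has value $V_S$, and $\tau^\varepsilon_S$ is $e^{\mu T}\varepsilon$-optimal.

(c) If $\xi$ is r.u.s.c. and left-regular, the game has value $V_S$ even without a common $\mu$, and $\tau^*=\lim_n\tau_S^{1/n}$ is optimal.

*Proof.* Choose $\alpha_1,\alpha_2,\dots$ such that $\sigma_n:=\min_{i\le n}\theta^{\alpha_i}$ decreases to $\tau^\varepsilon_S$. In particular $\tau^\varepsilon_S$ is a stopping time.

Fix $\alpha$ and $n$. Partition $\Omega$ into $B_1,\dots,B_n\in\mathcal G_{\sigma_n}$ with $\sigma_n=\theta^{\alpha_i}$ on $B_i$. Starting from $\alpha$, apply stability successively with $\alpha_i$ at the times $\sigma_n1_{B_i}+T1_{B_i^c}$. This gives $\beta$ with

$$f^\beta\le f^\alpha\ \text{ on }[0,\sigma_n],\qquad f^\beta\le f^{\alpha_i}\ \text{ on }B_i\times(\sigma_n,T].$$

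By (E1), (E3) and Lemma 1,

$$Y^\beta_{\sigma_n}\le Y^{\alpha_i}_{\sigma_n}\le\bar\xi_{\sigma_n}+\varepsilon\quad\text{on }B_i .$$

Put $\rho_n=\theta^\beta\wedge\sigma_n$. Then $\tau^\varepsilon_S\le\rho_n\le\sigma_n$. Also $Y^\beta_{\rho_n}\le\bar\xi_{\rho_n}+\varepsilon$, by the last display and Lemma 1 for $\beta$. Hence

$$V_S\le Y^\beta_S=\mathcal E^\beta_{S,\rho_n}(Y^\beta_{\rho_n})\le\mathcal E^\alpha_{S,\rho_n}(\bar\xi_{\rho_n}+\varepsilon).$$

The times $\rho_n$ converge to $\tau_S^\varepsilon$ from the right, and $\bar\xi$ is r.u.s.c. Lemma 2(a), applied in the fixed model $\alpha$, gives (a).

Part (b) follows from (a), Lemma 2(b) and (2).

For (c), the times $\tau_S^{1/n}$ increase. Part (a) and Lemma 2(a) give $V_S\le\mathcal E^\alpha_{S,\tau^*}(\xi_{\tau^*})$ for each $\alpha$. Conclude with (2). ∎

**A common $\mu$ is needed in (b).** In a Brownian filtration take $T=1$ and $f^n=-ny^-$. Let $\xi_t=t-1$ for $t<1$, and $\xi_1=-1$. Then $\mathcal E^n_{0,\tau}(\xi_\tau)=E[e^{n\tau}\xi_\tau]$. The right side of (1) is $0$ and the left side is $-1$.

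## 4. The characterization for non-Lipschitz drivers

Let $f_n$ be a decreasing sequence of admissible drivers satisfying (M) with the same $\mu$. Put

$$f=\lim_nf_n\in[-\infty,\infty),\qquad\mathcal E^f=\lim_n\mathcal E^{f_n}.$$

This class contains the following drivers.

* Every predictable $f(t,y,z)$ that is upper semicontinuous in $(y,z)$, satisfies (M), and obeys $f\le\varphi_t+c(|y|+|z|)$ with $E\int\varphi_t^2dt<\infty$. For $n\ge c$, take $f_n$ to be the smallest $n$-Lipschitz majorant of $f\vee(-n)$.
* Every countable infimum of admissible drivers with a common $\mu$, since finite minima are admissible. Examples are the entropic driver $-z^2/2-\int(e^{-k}-1+k)\,d\nu$ and, for finite $\nu$, an admissible driver with the constraint $k\ge0$.

Call $X\in\mathcal S^2$ an *$f$-subsolution on $[\sigma,\tau]$* if, on that interval,

$$dX_t=-f(t,X_t,Z_t,k_t)\,dt+dK_t+dM_t .$$

Here $M$ is a square-integrable martingale, $K$ is predictable, càdlàg and nondecreasing, and the $dt$-integral is a.s. finite.

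**Lemma 3.** An r.u.s.c. process $X\in\mathcal S^2$ is an $f$-subsolution on $[\sigma,\tau]$ if and only if

$$X_\rho\le\mathcal E^{f_n}_{\rho,\rho'}(X_{\rho'})\quad\text{for all }n\text{ and all }\sigma\le\rho\le\rho'\le\tau.\tag{3}$$

*Proof.* An $f$-subsolution is an $f_n$-subsolution with increasing process $K+\int(f_n-f)\,dt$. This process is square integrable because all other terms of the equation are. Comparison gives (3).

Conversely, assume (3). Extend $X|_{[\sigma,\tau]}$ as a martingale before $\sigma$ and as a constant after $\tau$. Apply (E2) to $-X$ with the admissible driver $-1_{(\sigma,\tau]}f_n(t,-y,-z,-k)$. On $[\sigma,\tau]$ this gives

$$dX=-f_n\,dt+dK^n+dC^n_-+dM^n .$$

Right upper semicontinuity removes the term $dC^n_-$. By uniqueness of the canonical decomposition, $M^n$ does not depend on $n$. Therefore $dK^1-(f_1-f_n)\,dt=dK^n\ge0$. By monotone convergence, $f$ is integrable along $(X,Z,k)$ and $dK:=dK^1-(f_1-f)\,dt\ge0$. ∎

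It follows that, for $\zeta\in L^2(\mathcal G_\tau)$, the process $\mathcal E^f_{\cdot,\tau}(\zeta)$ is the largest $f$-subsolution with $X_\tau\le\zeta$, whenever one exists. Indeed, it lies between any such $X$ and $\mathcal E^{f_1}_{\cdot,\tau}(\zeta)$. It is r.u.s.c., being an infimum of càdlàg processes, and it inherits (3) in the limit. So $\mathcal E^f$ is the usual extremal solution in the sense of [17, 18].

**Theorem 2.** Let $\xi\in\mathcal S^2$ be right-continuous. Consider the right-continuous processes $X\in\mathcal S^2$ such that

1. $X\ge\xi$ and $X_T=\xi_T$;
2. $X$ is an $f$-subsolution on $[\sigma,\tau]$ whenever $X\ge\xi+\varepsilon$ on $[\sigma,\tau)$ for some $\varepsilon>0$.

There is a largest such process $V$. For every stopping time $S$,

$$V_S=\operatorname*{ess\,sup}_{\tau\ge S}\mathcal E^f_{S,\tau}(\xi_\tau).$$

The supremum is attained if $\xi$ is left-regular.

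Condition 2 plays the role of the Skorokhod condition: reflection does not act away from the obstacle. When $f$ is itself admissible, the proof with $f_n=f$ shows that $V$ is the solution of the reflected BSDE.

*Proof.* Let $Y^n$ be the reflected solution for $f_n$, and put $V=\inf_nY^n$. This process is optional and r.u.s.c., lies between $\xi$ and $Y^1$, and satisfies condition 1. Theorem 1 gives the formula for $V_S$ and its attainment.

*Condition 2.* Suppose $V\ge\xi+\varepsilon$ on $[\sigma,\tau)$. Then the same holds for every $Y^m$. For $m\ge n$ and $\sigma\le\rho\le\rho'\le\tau$, Lemma 1 gives

$$Y^m_\rho=\mathcal E^{f_m}_{\rho,\rho'}(Y^m_{\rho'})\le\mathcal E^{f_n}_{\rho,\rho'}(Y^m_{\rho'}).$$

Let $m\to\infty$ and apply Lemma 3.

*Right-continuity.* Fix $S$ and put $\tau=\tau^\varepsilon_S$. Then $V\ge\xi+\varepsilon$ on $[S,\tau)$. By condition 2, $V$ is right-continuous at $S$ on $\{\tau>S\}$.

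Since $\tau^\varepsilon_\tau=\tau$, Theorem 1(a) at time $\tau$ gives $V_\tau\le\xi_\tau+\varepsilon$. Hence $\tau>S$ on $\{V_S>\xi_S+\varepsilon\}$. As $\varepsilon$ is arbitrary, $V$ is right-continuous at $S$ on $\{V_S>\xi_S\}$. On $\{V_S=\xi_S\}$ the same follows from $V\ge\xi$ and right upper semicontinuity. An optional process that is a.s. right-continuous at every stopping time has a.s. right-continuous paths ([19, VI.48], applied to $\arctan V$).

*Maximality.* Let $X$ be another such process, and put $\theta=\inf\{t\ge S:X_t<\xi_t+\varepsilon\}$. By Lemmas 3 and 2(b),

$$X_S\le\mathcal E^{f_n}_{S,\theta}(\xi_\theta+\varepsilon)\le Y^n_S+e^{\mu T}\varepsilon .$$

Let $\varepsilon\to0$ and $n\to\infty$. ∎

## 5. Singular priors and Borel payoffs

### 5.1 Setting and statement

Let $\Omega$ be the space of càdlàg, or of continuous, paths $[0,T]\to\mathbb R^d$ starting at $0$. Let $(\mathcal F_t)$ be the raw filtration and $\mathcal F_t^*$ the universal completion of $\mathcal F_t$. The stopper uses the set $\mathcal T^*$ of $(\mathcal F^*_{t+})$-stopping times, which does not depend on any prior. Under each law we apply Section 2 to the usual augmentation of $(\mathcal F_t)$.

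The payoff $\xi$ is jointly Borel, with $\xi_t(\omega)=\xi_t(\omega_{\cdot\wedge t})$. We treat two cases together.

* **BSDE case.** $W$ is the first coordinate, $N$ is the jump measure of the second, and $\nu$ is a Lévy measure. The driver $f$ is $(\mathcal F_t)$-predictable and satisfies the Lipschitz and jump conditions everywhere, with Lipschitz constant $\mu$. Let $\mathcal M_t$ be the set of laws under which, on $[t,T]$, the assumptions of Section 2 hold and $\xi$ is in $\mathcal S^2$ and a.s. right-continuous.
* **Linear case.** Here $f=0$ and $\mu=0$, and no $W$ or $N$ is required. Let $\mathcal M_t$ be the set of laws under which, on $[t,T]$, $\xi$ is a.s. right-continuous and $\sup|\xi|$ is integrable. Then $Y$ is the classical Snell envelope, which is right-continuous and of class (D). Lemmas 1 and 2 hold with $L^1$ in place of $L^2$, by classical optimal stopping [20] and dominated convergence.

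Let $D_n=\{iT2^{-n}:0<i<2^n\}$ and $D=\bigcup_nD_n$. Write $P^t_\omega$ for the conditional law of $P$ given $\mathcal F_t$.

We are given a nonempty set $\mathcal P\subset\mathcal M_0$ and sets $\mathcal P(t,\omega)\subset\mathcal M_t$ for $t\in D$. The set $\mathcal P(t,\omega)$ depends only on $\omega_{\cdot\wedge t}$, and its elements are carried by paths equal to $\omega$ on $[0,t]$. For $t\in D$ and $P\in\mathcal P$ we assume:

* **(P1)** The set $\{(\omega,Q):Q\in\mathcal P(t,\omega)\}$ is analytic.
* **(P2)** $P^t_\omega\in\mathcal P(t,\omega)$ for $P$-a.e. $\omega$.
* **(P3)** If $Q(\cdot)$ is an $\mathcal F_t$-measurable kernel with $Q(\omega)\in\mathcal P(t,\omega)$ for $P$-a.e. $\omega$, then $\int Q(\omega)\,P(d\omega)\in\mathcal P$.

These are the standard dynamic programming conditions of [12, 15, 16], required here only at dyadic times. They hold for $G$-expectations and random $G$-expectations [16], and for nonlinear Lévy processes [21].

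Define

$$j_t(Q,\tau,\zeta)=E^Q[\mathcal E^Q_{t,\tau}(\zeta)],\qquad J_t(Q)=E^Q[Y^Q_t].$$

The payoff of the game is $J(P,\tau)=j_0(P,\tau,\xi_\tau)$, which equals $E^P[\xi_\tau]$ in the linear case. With $\inf\emptyset=\infty$, put

$$v=\inf_{P\in\mathcal P}J_0(P),\qquad V_t(\omega)=\inf_{Q\in\mathcal P(t,\omega)}J_t(Q),$$

$$\tau^\varepsilon=T\wedge\inf\{t\in D:V_t<\xi_t+\varepsilon\}.$$

**Theorem 3.** Assume (P1)–(P3).

(a) The game has a value:

$$\sup_{\tau\in\mathcal T^*}\inf_{P\in\mathcal P}J(P,\tau)=\inf_{P\in\mathcal P}\sup_{\tau\in\mathcal T^*}J(P,\tau)=v .$$

Moreover, $\tau^\varepsilon\in\mathcal T^*$ and $J(P,\tau^\varepsilon)\ge v-e^{\mu T}\varepsilon$ for all $P\in\mathcal P$.

(b) If $\xi$ is left-regular under each $P\in\mathcal P$, then $\tau^*=\lim_n\tau^{1/n}$ is optimal.

(c) In the linear case on continuous paths, suppose in addition to (b) that $\mathcal P$ is weakly compact and that each $\xi_t$ is lower semicontinuous and bounded below. Then there is a saddle point $(\tau^*,P^*)$.

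### 5.2 Dependence on the law

Results like the next lemma appear in [15, 22]. We give a direct proof in our setting.

**Lemma 4.** (a) For $t\in\{0\}\cup D$, the function $J_t$ is Borel on $\mathcal M_t$. Also $J_0(P)=\sup_{\tau\in\mathcal T^*}J(P,\tau)$.

(b) For $P\in\mathcal P$ and $t\in D$, $\;J_t(P^t_\omega)=E^P[Y^P_t\mid\mathcal F_t](\omega)$ for $P$-a.e. $\omega$.

(c) Let $\sigma$ be an $(\mathcal F_t)$-stopping time with values in $D_n\cup\{T\}$, and let $\rho\le\sigma$ be an $(\mathcal F_{t+})$-stopping time. Suppose $P,P'\in\mathcal M_0$ agree on $\mathcal F_\sigma$. Then for $\zeta\in L^2(P')$, or $L^1(P')$ in the linear case,

$$j_0(P',\rho,\zeta)=j_0\big(P,\rho,E^{P'}[\zeta\mid\mathcal F_\sigma]\big).$$

*Proof.* **Reduction to countably many stopping times.** For dyadic $s$, choose countable algebras $\mathcal A_s$ that generate $\mathcal F_s$ and increase with $s$. Let $\Theta_t$ be the countable set of stopping times that take finitely many values $s\in(D\cup\{T\})\cap(t,T]$, with $\{\tau=s\}\in\mathcal A_s$.

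Under $Q\in\mathcal M_t$, any stopping time $\tau\ge t$ can be rounded strictly up to a dyadic grid, capped at $T$. The level sets of the rounded time can then be approximated in probability by sets in $\mathcal A_s$. The family in (E3) is directed upward and $\xi$ is right-continuous. So by (E1) there are $\tau_i\in\Theta_t$ with

$$\mathcal E^Q_{t,\tau_i}(\xi_{\tau_i})\to Y^Q_t\quad\text{in }L^1(Q).$$

Thus $J_t(Q)=\sup_{\tau\in\Theta_t}j_t(Q,\tau,\xi_\tau)$, and the same identity holds for conditional expectations given $\mathcal F_t$. It therefore suffices to prove the analogues of (a) and (b) for $j_t(\cdot,\tau,\xi_\tau)$ with $\tau\in\Theta_t$ fixed. In the linear case these analogues and (c) are immediate. We turn to the BSDE case.

**A weak form of the BSDE.** Let $H_Q$ be the Hilbert space of predictable, square-integrable, $\mathbb R^2\times L^2_\nu$-valued processes on $(t,T]$. Each element has an $(\mathcal F_s)$-predictable version.

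Let $\mathcal D$ be the rational span of the processes $1_A1_{(r,s]}w$, with dyadic $t\le r<s$ and $A\in\mathcal A_r$. Here $w$ is $(1,0,0)$, $(0,1,0)$ or $(0,0,1_B)$, where $B$ is a rational interval bounded away from $0$. The set $\mathcal D$ is countable and dense in every $H_Q$.

For an elementary process $e=(a,b,c)$, the integral $I(e)=\int b\,dW+\iint c\,d\tilde N$ is a finite sum defined path by path. Given terminal data $(\tau,\zeta)$, set

$$G_s(u)=\zeta+\int_s^T1_{\{r\le\tau\}}f(r,u_r)\,dr,$$

$$R(u,e)=\int_t^Ta_sG_s(u)\,ds+G_t(u)I(e)-\int_t^T\langle u_s,e_s\rangle\,ds .$$

These expressions do not involve $Q$.

Let $\Phi_Q$ be the Picard map of the BSDE. It sends $u$ to the triple $(X_-,Z,k)$ that solves the equation with frozen driver $1_{\{r\le\tau\}}f(r,u_r)$. It is a contraction on $H_Q$ for an equivalent norm. Its fixed point $u^Q$ satisfies $j_t(Q,\tau,\zeta)=E^QG_t(u^Q)$. By the tower property and the Itô isometry,

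$$E^QR(u,e)=\langle\Phi_Q(u)-u,e\rangle_{H_Q}.\tag{4}$$

**(a)** Take $\zeta=\xi_\tau$. For $u\in\mathcal D$, (4) gives

$$\|\Phi_Q(u)-u\|_{H_Q}=\sup\{E^QR(u,e):e\in\mathcal D,\ \|e\|_{H_Q}\le1\},$$

which is Borel in $Q$. Enumerate $\mathcal D$, and let $u^{n,Q}$ be the first element for which this quantity is less than $1/n$. The contraction property gives $u^{n,Q}\to u^Q$. Hence $j_t(Q,\tau,\xi_\tau)=\lim_nE^QG_t(u^{n,Q})$ is Borel.

**(b)** Let $u$ be a raw predictable version of $u^P$ on $(t,T]$. For $A\in\mathcal F_t$ and $e\in\mathcal D$,

$$E^P[1_AR(u,e)]=E^PR(u,1_Ae)=0 .$$

So for $P$-a.e. $\omega$ we have $u\in H_{P^t_\omega}$ and $E^{P^t_\omega}R(u,e)=0$ for all $e\in\mathcal D$. By (4), $u$ is also the fixed point under $P^t_\omega$. Therefore

$$j_t(P^t_\omega,\tau,\xi_\tau)=E^P[G_t(u)\mid\mathcal F_t](\omega)=E^P[\mathcal E^P_{t,\tau}(\xi_\tau)\mid\mathcal F_t](\omega).$$

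**(c)** Let $u$ be a raw predictable version of the fixed point under $P'$ for the data $(\rho,\zeta)$. Put $\hat u=u1_{(0,\sigma]}$, and $\hat e=e1_{(0,\sigma]}$ for $e\in\mathcal D$.

The variable $R(u,\hat e)=R(\hat u,\hat e)$ is affine in $\zeta$ with $\mathcal F_\sigma$-measurable coefficients. Its expectation therefore stays zero when $(P',\zeta)$ is replaced by $(P,E^{P'}[\zeta\mid\mathcal F_\sigma])$. For these new data, (4) gives $\Phi_P(\hat u)=\hat u$ on $(0,\sigma]$.

The map $\Phi_P$ uses its argument only on $(0,\rho]$, so $\Phi_P(\hat u)$ is its fixed point. Both sides of (c) thus equal $E^{P'}[\zeta+\int_0^\rho f(r,u_r)\,dr]$. ∎

### 5.3 Proof of Theorem 3

**Step 1: measurability.** By (P1) and Lemma 4(a), the set

$$\Gamma_t=\{(\omega,Q):Q\in\mathcal P(t,\omega),\ J_t(Q)<\xi_t(\omega)+\varepsilon\}$$

is analytic. Its projection $\{V_t<\xi_t+\varepsilon\}$ is analytic and depends only on $\omega_{\cdot\wedge t}$, so it belongs to $\mathcal F_t^*$. Hence $\tau^\varepsilon\in\mathcal T^*$. The $(\mathcal F^*_t)$-stopping times

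$$\sigma_n=T\wedge\min\{t\in D_n:V_t<\xi_t+\varepsilon\}$$

decrease to $\tau^\varepsilon$.

The Jankov–von Neumann theorem [23, Prop. 7.49] gives a universally measurable selector of $\Gamma_t$. Composing it with $\omega\mapsto\omega_{\cdot\wedge t}$ makes it $\mathcal F_t^*$-measurable.

**Step 2: pasting.** Fix $P\in\mathcal P$ and $n$. After changes on $P$-null sets we obtain:

* an $(\mathcal F_t)$-stopping time $\sigma$ with values in $D_n\cup\{T\}$ and $\sigma=\sigma_n$ $P$-a.s.;
* for $t\in D_n$, $\mathcal F_t$-measurable kernels $Q_t$ with $(\omega,Q_t(\omega))\in\Gamma_t$ for $P$-a.e. $\omega\in\{\sigma=t\}$.

Apply (P3) at the points of $D_n$ in increasing order. At time $t$, use $Q_t$ on $\{\sigma=t\}$ and the conditional law of the current measure elsewhere. This kernel is allowed by (P2), and because the current measure still equals $P$ on $\{\sigma\ge t\}$.

We obtain $P'\in\mathcal P$ with $P'=P$ on $\mathcal F_\sigma$ and $(P')^t_\omega=Q_t(\omega)$ a.s. on $\{\sigma=t\}$. Write $E'=E^{P'}$ and $Y'=Y^{P'}$. Lemma 4(b) and $Y'_T=\xi_T$ give

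$$E'[Y'_\sigma\mid\mathcal F_\sigma]\le\xi_\sigma+\varepsilon.\tag{5}$$

**Step 3: the pasted model does not stop before $\tau^\varepsilon$.** Let $\theta$ be an $(\mathcal F_{t+})$-stopping time that is $P'$-a.s. equal to $\inf\{t:Y'_t<\xi_t+\varepsilon/2\}$. By Lemma 1,

$$Y'_\theta\le\xi_\theta+\varepsilon/2\quad P'\text{-a.s.}\tag{6}$$

By (P2) and Lemma 4(b), $V_t\le E'[Y'_t\mid\mathcal F_t]$ $P'$-a.s. for all $t\in D$.

Let $\theta_i$ be the first point of $D_i$ strictly after $\theta$, or $T$ if there is none. This is an $(\mathcal F_t)$-stopping time. On $\{\theta<\tau^\varepsilon\}$ we have $\theta_i<\tau^\varepsilon$ for large $i$, and then

$$\xi_{\theta_i}+\varepsilon\le V_{\theta_i}\le E'[Y'_{\theta_i}\mid\mathcal F_{\theta_i}].$$

The right side tends to $Y'_\theta$ in $L^1(P')$. Indeed, $Y'_{\theta_i}\to Y'_\theta$ in $L^1(P')$, and $Y'_\theta$ is $\mathcal F_{\theta_i}$-measurable up to null sets. Thus $\xi_\theta+\varepsilon\le Y'_\theta$ on $\{\theta<\tau^\varepsilon\}$. By (6), this event is $P'$-null.

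**Step 4: return to $P$.** Put $\rho_n=\theta\wedge\sigma$. The event $\{\theta<\sigma\wedge\tau^\varepsilon\}$ is the union over $s\in D$ of the sets

$$\{\theta<s<\sigma\}\cap\{\tau^\varepsilon\ge s\}\in\mathcal F_s^*.$$

These sets are $P'$-null by Step 3. They are also $P$-null, because $P$ and $P'$ agree on $\mathcal F_s^*$-measurable subsets of $\{\sigma>s\}$. Consequently

$$\tau^\varepsilon\le\rho_n\le\sigma_n\quad P\text{-a.s.}\tag{7}$$

The event $\{\theta<\sigma\}$ and the variable $\xi_{\rho_n}$ are $\mathcal F_\sigma$-measurable. Using (6) on this event and (5) on its complement, we get

$$E'[Y'_{\rho_n}\mid\mathcal F_\sigma]\le\xi_{\rho_n}+\varepsilon .$$

Both sides are $\mathcal F_\sigma$-measurable, so the inequality also holds $P$-a.s. Lemma 1, Lemma 4(c) and comparison now give

$$v\le J_0(P')=j_0(P',\rho_n,Y'_{\rho_n})\le j_0(P,\rho_n,\xi_{\rho_n}+\varepsilon).$$

The last term is evaluated under the fixed measure $P$. Let $n\to\infty$. By (7), right-continuity of $\xi$ and Lemma 2,

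$$v\le j_0(P,\tau^\varepsilon,\xi_{\tau^\varepsilon}+\varepsilon)\le J(P,\tau^\varepsilon)+e^{\mu T}\varepsilon.\tag{8}$$

Since $\sup_\tau\inf_PJ\le\inf_P\sup_\tau J=v$ by Lemma 4(a), this proves (a).

**Step 5: optimizers.** The times $\tau^{1/n}$ increase to $\tau^*\in\mathcal T^*$. Under the hypothesis of (b), the first inequality in (8) and Lemma 2(a) give $v\le J(P,\tau^*)$ for every $P$. This proves (b).

For (c), take a grid $t_1<\dots<t_m=T$ and continuous $\mathcal F_{t_i}$-measurable functions $\phi_i:\Omega\to[0,1]$ with $\phi_m=1$. The function

$$g=\sum_i\xi_{t_i}\phi_i\prod_{l<i}(1-\phi_l)$$

is lower semicontinuous and bounded below. It is the payoff of a randomized stopping rule, so $E^Pg\le J_0(P)$.

Under each $P$, indicators of $\mathcal F_{t_i}$-sets are a.s. limits of such $\phi_i$. The reduction to $\Theta_0$ in Lemma 4 therefore gives $J_0(P)=\sup_gE^Pg$. So $J_0$ is weakly lower semicontinuous and has a minimizer $P^*\in\mathcal P$. Then $J(P^*,\tau)\le v\le J(P,\tau^*)$ for all $\tau$ and $P$. ∎

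**The right-continuous filtration is necessary.** Under its continuity assumptions, [12] obtains stopping times of the raw filtration. These do not suffice here.

Take the linear case with $T=d=1$ and $\xi_t(\omega)=\omega_t$. Consider the paths $\omega^+_t=t$ and $\omega^s_t=-t1_{\{t<s\}}-1_{\{t\ge s\}}$ for $0<s\le1$. Let $\mathcal P$ consist of the laws on these paths that give mass $1/2$ to $\omega^+$. Let $\mathcal P(t,\omega)$ consist of all laws on those of the paths that agree with $\omega$ on $[0,t]$. Then (P1)–(P3) hold and $v=1/2$.

A raw stopping time $\tau$ is either identically zero or everywhere positive. In the second case choose $0<s<\tau(\omega^1)$. Then $\tau(\omega^s)\ge s$, so $\xi_\tau(\omega^s)=-1$. In both cases $\inf_PJ(P,\tau)\le0$.

## 6. The exact threshold for arbitrary optional payoffs

For one Lipschitz driver, [3] removes all path regularity from $\xi$. We now determine when this is possible for the game with penalized drift uncertainty.

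Work in the augmented Brownian filtration. Let $c:\mathbb R\to[0,\infty]$ be Borel with $c(0)=0$. For predictable $\alpha$ with $\alpha$ and $c(\alpha)$ bounded, put $f^\alpha=\alpha_tz+c(\alpha_t)$. This family is stable and satisfies (M) with $\mu=0$. Moreover,

$$\mathcal E^\alpha_{0,\tau}(\xi_\tau)=E^{Q^\alpha}\Big[\xi_\tau+\int_0^\tau c(\alpha_t)\,dt\Big],$$

where $W-\int\alpha\,dt$ is a Brownian motion under $Q^\alpha\sim P$.

**Theorem 4.** The game at time $0$ has a value for every bounded optional payoff if and only if

$$\liminf_{|a|\to\infty}c(a)/a^2>0.\tag{9}$$

If (9) fails, then for each $\delta>0$ there is a $\{0,1\}$-valued optional payoff for which the right side of (1) equals $1$ and the left side is at most $3\delta$.

Condition (9) says exactly that the envelope $\inf_a(az+c(a))$ grows at most quadratically in $z$. Delbaen, Hu and Bao [24] found the same threshold for the solvability of convex BSDEs.

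*Proof.* **Sufficiency.** By (9), $c(a)\ge\kappa a^2-K$ for some $\kappa>0$ and $K\ge0$. Let $|\xi|\le b$. Fix $\tau$ and put $w=\inf_\alpha\mathcal E^\alpha_{0,\tau}(\bar\xi_\tau)$. Taking $\alpha=0$ shows that $w\le b$. By Theorem 1(b), it suffices to show that the left side of (1) is at least $w$.

The optional set $\{t\ge\tau,\ \xi_t>\bar\xi_\tau-1/n\}$ has full projection on $\Omega$. The optional section theorem gives a stopping time $\tau_n\ge\tau$ such that $F_n=\{\xi_{\tau_n}\le\bar\xi_\tau-1/n\}$ has $P(F_n)\le1/n$.

Fix $\alpha$, which we may take to vanish after $\tau_n$. If $E^{Q^\alpha}\int_0^Tc(\alpha_t)\,dt>2b$, then $\mathcal E^\alpha_{0,\tau_n}(\xi_{\tau_n})>b\ge w$. Otherwise the relative entropy of $Q^\alpha$ with respect to $P$ is

$$\tfrac12E^{Q^\alpha}\int_0^T\alpha_t^2\,dt\le H:=\frac{2b+KT}{2\kappa}.$$

The entropy inequality then gives $Q^\alpha(F_n)\le(H+\log2)/\log n$. Since $c\ge0$ and $\tau_n\ge\tau$, in both cases

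$$\mathcal E^\alpha_{0,\tau_n}(\xi_{\tau_n})\ge w-\frac1n-\frac{2b(H+\log2)}{\log n}.$$

This bound is uniform in $\alpha$. Let $n\to\infty$.

**Necessity.** Suppose (9) fails, and let $\mathsf N$ be the standard normal distribution function. Choose $L_n>0$ with $\sum_n\mathsf N(-L_n)\le\delta$. Then choose $a_n\neq0$ such that $h_n=L_n^2/a_n^2$ satisfies

$$\sum_nh_n\le T,\qquad\sum_nh_nc(a_n)\le\delta .$$

Put $t_n=\sum_{i\ge n}h_i$ and $B_n=\{a_n(W_{t_n}-W_{t_{n+1}})<0\}$. Define $\xi_{t_n}=1_{B_n}$, and $\xi_t=0$ at all other times.

Under $P$ the events $B_n$ are independent with probability $1/2$. So $\bigcup_nB_n$ has probability one under every $Q^\alpha$. Consider stopping at the first of $t_m<\dots<t_1$ at which $\xi=1$, or at $T$ if there is none. This yields at least $Q^\alpha(B_1\cup\dots\cup B_m)$, which tends to $1$. Hence $Y^\alpha_0\ge1$ for all $\alpha$, with equality for $\alpha=0$. The right side of (1) is therefore $1$.

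Now fix $\tau$. By Blumenthal's law, either $\tau=0$ a.s., with payoff $0$, or $\tau>0$ a.s. In the second case choose $m$ with $P(\tau\le t_{m+1})\le\delta$, and take $\alpha=\sum_{n\le m}a_n1_{(t_{n+1},t_n]}$. Then $Q^\alpha=P$ up to time $t_{m+1}$, and $Q^\alpha(B_n)=\mathsf N(-L_n)$ for $n\le m$. Thus

$$\mathcal E^\alpha_{0,\tau}(\xi_\tau)\le P(\tau\le t_{m+1})+\sum_{n\le m}\mathsf N(-L_n)+\sum_{n\le m}h_nc(a_n)\le3\delta .\qquad∎$$
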